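\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand\rdim{\operatorname{rdim}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bF{\mathbb{F}}

\begin{document}

\title[Representation dimension of $p$-groups]
{The largest representation dimension of a group of order $p^n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cernele, Kamgarpour and Reichstein determined the least $d$ such that
every group of order $p^n$ embeds in $\GL_d(\bC)$. We give a short proof
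of their theorem using only basic character theory. A count of
involutions replaces the classification of groups of order $128$, and one
semidirect product construction supplies all the non-abelian examples.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For a finite group $G$, let $\rdim(G)$ be the least $d$ such that $G$ is
isomorphic to a subgroup of $\GL_d(\bC)$. This number is called the
representation dimension of $G$. For $p$-groups it coincides with the
essential dimension over $\bC$, by a theorem of N.~Karpenko and
A.~Merkurjev \cite[Theorem 4.1]{km}. This led S.~Cernele, M.~Kamgarpour
and Z.~Reichstein \cite{ckr} to compute its maximum over the groups of
order $p^n$. The purpose of this note is to simplify their proof. For
later work on representation dimension, see \cite{bms} and \cite{moreto}.

We begin with the general upper bound, following \cite[\S 1]{ckr};
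cf.~\cite[Theorem 1.2]{mr}. Suppose $|G| = p^n$, where $n \ge 1$, and set
\[ \Omega = \{ z \in Z(G) : z^p = 1 \} \simeq (\bZ/p\bZ)^r . \]
In an irreducible representation of $G$, the subgroup $\Omega$ acts by
scalars. Hence the character $\chi$ of such a representation satisfies
\begin{equation} \label{e.norm}
p^n = \sum_{g \in G} |\chi(g)|^2
    = p^r \chi(1)^2 + \sum_{g \notin \Omega} |\chi(g)|^2 .
\end{equation}
As $\chi(1)$ is a power of $p$, it is at most
$p^{\lfloor (n-r)/2 \rfloor}$. Now take any basis
$\lambda_1, \dots, \lambda_r$ of the $\bF_p$-vector space
$\Hom(\Omega, \bC^*)$, and any irreducible representations $\rho_i$ of $G$
in which $\Omega$ acts by $\lambda_i$ (for instance, constituents of
$\Ind_\Omega^G \lambda_i$). Their direct sum is faithful on $\Omega$. It
is therefore faithful on $G$, because a nontrivial normal subgroup of $G$
contains a central element of order $p$. Thus
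\begin{equation} \label{e.bound}
\rdim(G) \le \dim(\rho_1) + \dots + \dim(\rho_r)
\le r p^{\lfloor (n-r)/2 \rfloor} .
\end{equation}

Write $f_p(n)$ for the maximum of the right hand side over $1 \le r \le n$.
If $n - r$ is odd, this expression increases when $r$ is replaced by $r+1$.
Replacing $r$ by $r + 2$ multiplies it by $(r+2)/(rp)$, which exceeds $1$
only for $(p, r) = (2, 1)$. So the maximum is attained at $r = s$, where
$s$ is as follows.

\begin{center}
\vspace{0.1cm}
\begin{tabular}{|l|c|c|}
\hline
$(p, n)$ & $s$ & $f_p(n)$ \\
\hline
$n$ odd and $p$ odd, or $n = 1$ & $1$ & $p^{(n-1)/2}$ \\
\hline
$n$ even & $2$ & $2p^{(n-2)/2}$ \\
\hline
$n \ge 3$ odd and $p = 2$ & $3$ & $3p^{(n-3)/2}$ \\
\hline
\end{tabular}
\vspace{0.1cm}
\end{center}

\begin{thm}[{\cite[Theorem 1]{ckr}}] \label{main}
For every prime $p$ and every $n \ge 1$,
\[
\max_{|G| = p^n} \rdim(G) =
\begin{cases}
p + 1 & \text{if $p$ is odd and $n = 4$,} \\
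5 & \text{if $(p, n) = (2, 5)$,} \\
10 & \text{if $(p, n) = (2, 7)$,} \\
f_p(n) & \text{otherwise.}
\end{cases}
\]
\end{thm}

We call the first three cases \emph{exceptional}. As in \cite{ckr}, the
groups we exhibit to attain the maximum have nilpotency class at most $2$.

Our proof is simpler than the original one in two respects. The first
concerns the exceptional upper bounds. In \cite{ckr} the orders $p^4$ and
$32$ are handled by analysing the commutator map, and the order $128$ by
inspecting the classification tables of R.~James, M.~F.~Newman and
E.~A.~O'Brien \cite{jno}. Here one centralizer estimate settles the first
two cases and reduces the third to a congruence modulo $8$.

The second concerns the examples. In \cite{ckr} the generic ones come from
spaces of alternating forms and a description of all irreducible
representations of the associated groups. The order $128$ requires a
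further space of forms, given by three explicit $4 \times 4$ matrices.
Here a single orbit count covers all the non-abelian examples, including
the exceptional ones.

The only result we quote beyond the rudiments of group and character
theory is the Frobenius--Schur formula, stated in \S\ref{ss:128}. The
examples are constructed in \S\ref{s:groups}, and Theorem~\ref{main} is
proved in \S\ref{s:proof}. Example~\ref{ex.heis} and
Remark~\ref{rem.camina} identify the earlier ideas on which these sections
draw.

\section{Semidirect products of Heisenberg type}\label{s:groups}

\subsection{The construction}

Fix integers $1 \le s \le m$. Let $E$ be the field with $p^m$ elements,
let $C = (\bZ/p\bZ)^s$, and choose an additive surjection
$\pi \colon E \to C$.

\begin{df} \label{def.H}
Let $Q$ be a group equipped with a surjective homomorphism
$q \mapsto \bar q$ onto $(E, +)$, whose kernel $N$ has order $1$ or $p$.
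Let $Q$ act on the abelian group $A = E \oplus C$ by
\[ q \cdot (y, z) = (y, \, z + \pi(\bar q y)) . \]
We denote the semidirect product $A \rtimes Q$ by $H = H_{m,s}(Q)$.
\end{df}

The order of $H$ is $p^{2m+s} |N|$. The subgroup $N$ acts trivially on
$A$, and it is central in $Q$, being normal of order at most $p$ in a
$p$-group. Also $Q$ fixes $C$ pointwise. Hence $C \times N$ is a central
elementary abelian subgroup of $H$. The quotient is $E \oplus E$, so $H$
has nilpotency class at most $2$.

\begin{ex} \label{ex.heis}
For $Q = E$ we obtain the quotient of the Heisenberg group over $E$ by the
central subgroup $\ker(\pi)$. These well-known groups are essentially the
generic examples of \cite[\S 2]{ckr}. Studying Heisenberg groups through
orbits on the characters of $A$, as we do below, is also standard;
cf.~\cite[\S 4]{bms}. Allowing $N \neq 1$ is what produces the
exceptional examples.
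\end{ex}

\subsection{Faithful representations}

\begin{lem} \label{l.count}
Let $D \simeq (\bZ/p\bZ)^k$ be a central subgroup of a finite group $G$.
In a decomposition of a faithful representation of $G$ into irreducibles,
at least $k$ summands are nontrivial on $D$. In particular,
$\rdim((\bZ/p\bZ)^k) = k$.
\end{lem}

\begin{proof}
On each summand $D$ acts by scalars, so with a kernel of index $1$ or $p$.
These kernels intersect trivially, so at least $k$ of them have index $p$.
For the last assertion, note also that $(\bZ/p\bZ)^k$ embeds diagonally in
$\GL_k(\bC)$.
\end{proof}

\begin{lem} \label{l.orbit}
If an irreducible representation $\rho$ of $H = H_{m,s}(Q)$ is nontrivial
on $C$, then $\dim(\rho) \ge p^m$.
\end{lem}

\begin{proof}
The central subgroup $C$ acts by a character $\lambda \ne 1$. Let $\mu$ be
a linear character of $A$ occurring in $\rho$, so that
$\mu|_C = \lambda$. Since $A$ is normal, each conjugate
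\[ \mu_q(y, z) = \mu(q \cdot (y, z)) = \mu(y, z) \, \lambda(\pi(\bar q y)),
\qquad q \in Q, \]
occurs as well. If $\mu_{q_1} = \mu_{q_2}$, then the nontrivial character
$\lambda \circ \pi$ of $E$ is trivial on $(\bar q_1 - \bar q_2) E$. As $E$
is a field, this forces $\bar q_1 = \bar q_2$. So at least $p^m$ distinct
characters of $A$ occur in $\rho$.
\end{proof}

\begin{prop} \label{p.lower}
Let $H = H_{m,s}(Q)$.
\begin{enumerate}
\item[(a)] $\rdim(H) \ge s p^m$.
\item[(b)] If $|N| = p$, then $\rdim(H) \ge s p^m + 1$.
\item[(c)] If $|N| = p$ and $N = [Q, Q]$, then $\rdim(H) \ge s p^m + p$.
\end{enumerate}
\end{prop}

\begin{proof}
Decompose a faithful representation of $H$ into irreducibles. By
Lemma~\ref{l.count} we can select $s$ summands which are nontrivial on
$C$, and Lemma~\ref{l.orbit} gives (a). If $|N| = p$, then
Lemma~\ref{l.count} provides a further summand $\sigma$ which is
nontrivial on $C \times N$. This gives (b). Finally, a one-dimensional
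representation is trivial on $[Q, Q]$, and also on $C$ by
Lemma~\ref{l.orbit}. So in (c) we have $\dim(\sigma) \ge p$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{s:proof}

Take $s$ from the table in \S\ref{s:intro} and write $n = 2m + s$, so that
$f_p(n) = s p^m$. By \eqref{e.bound}, this is an upper bound on $\rdim(G)$
for all $G$ of order $p^n$.

If $m \ge s$, the bound is attained by $H_{m,s}(E)$, by
Proposition~\ref{p.lower}(a). If $m = 0$ or $(p, n) = (2, 4)$, then
$f_p(n) = n$ and the bound is attained by $(\bZ/p\bZ)^n$. The remaining
pairs have $0 < m < s \le 3$, and they are exactly the exceptional ones.
We list them below, setting
\[ e = p^{m-1} + (s-1) p^m . \]

\begin{center}
\vspace{0.1cm}
\begin{tabular}{|c|c|c|c|c|}
\hline
order & $m$ & $s$ & $e$ &
$r p^{\lfloor (n-r)/2 \rfloor}$ for $r = 1, \dots, n$ \\
\hline
$p^4$, $p$ odd & $1$ & $2$ & $p+1$ & $p,\ 2p,\ 3,\ 4$ \\
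\hline
$2^5$ & $1$ & $3$ & $5$ & $4,\ 4,\ 6,\ 4,\ 5$ \\
\hline
$2^7$ & $2$ & $3$ & $10$ & $8,\ 8,\ 12,\ 8,\ 10,\ 6,\ 7$ \\
\hline
\end{tabular}
\vspace{0.1cm}
\end{center}

In each case we must show that the maximum is $e$.

\begin{lem} \label{l.key}
Let $(p, n)$ be exceptional, and suppose that $|G| = p^n$ and
$\rdim(G) > e$.
\begin{enumerate}
\item[(a)] $|\Omega| = p^s$. Every irreducible representation of $G$ which
is nontrivial on $\Omega$ has dimension $p^m$, and its character vanishes
outside $\Omega$.
\item[(b)] $|\langle g, \Omega \rangle| \le p^{2m}$ for every
$g \in G \setminus \Omega$. In particular, $s + 1 \le 2m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In the last column of the table, only the entry with $r = s$ exceeds
$e$. Hence $|\Omega| = p^s$ and $|G/\Omega| = p^{2m}$. A nontrivial
character of $\Omega$ belongs to some basis of $\Hom(\Omega, \bC^*)$, so
any irreducible representation which is nontrivial on $\Omega$ can serve
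as $\rho_1$ in \eqref{e.bound}. Then
\[ e < \dim(\rho_1) + (s-1) p^m , \]
so $p^{m-1} < \dim(\rho_1) \le p^m$. Thus $\dim(\rho_1) = p^m$, and the
vanishing follows from \eqref{e.norm}.

\smallskip
(b) The subgroup $\langle g, \Omega \rangle$ lies in the centralizer
$C_G(g)$. By the second orthogonality relation and part (a),
\[ |C_G(g)| = \sum_{\chi \in \Irr(G)} |\chi(g)|^2
\le \sum_{\chi \in \Irr(G/\Omega)} \chi(1)^2 = p^{2m} , \]
where $\Irr$ denotes the set of irreducible characters. The last assertion
holds because $G \ne \Omega$ and $|\langle g, \Omega \rangle| \ge p^{s+1}$.
\end{proof}

\subsection{First exceptional case: order $p^4$, with $p$ odd}

Here $s + 1 = 3$ and $2m = 2$, so Lemma~\ref{l.key}(b) rules out
$\rdim(G) > p + 1$. The group $H_{1,1}(\bZ/p^2\bZ)$ has order $p^4$ and
attains the value $p + 1$, by Proposition~\ref{p.lower}(b).

\subsection{Second exceptional case: order $32$}

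Here $s + 1 = 4$ and $2m = 2$, so Lemma~\ref{l.key}(b) rules out
$\rdim(G) > 5$. The value $5$ is attained by $(\bZ/2\bZ)^5$.

\subsection{Third exceptional case: order $128$} \label{ss:128}

We use the Frobenius--Schur formula
\cite[Theorem 4.5 and Corollary 4.6]{isaacs}: for any finite group $G$,
\[ \# \{ g \in G : g^2 = 1 \} = \sum_{\chi \in \Irr(G)} \nu(\chi) \chi(1),
\quad \text{where} \quad
\nu(\chi) = \frac{1}{|G|} \sum_{g \in G} \chi(g^2) , \]
and $\nu(\chi) = \pm 1$ whenever $\chi$ is real-valued.

Suppose that $|G| = 128$ and $\rdim(G) > 10$. By Lemma~\ref{l.key},
$|\Omega| = 8$ and $|\langle g, \Omega \rangle| \le 16$ for all $g \in G$.
Thus $G/\Omega$ has exponent $2$, so it is elementary abelian of order
$16$. It provides $16$ linear characters of $G$, each with $\nu = 1$.

By Lemma~\ref{l.key}(a), the other irreducible characters of $G$ have
degree $4$, so there are $(128 - 16)/4^2 = 7$ of them. They are
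real-valued, since they take the values $\pm 4$ on $\Omega$ and $0$
elsewhere. Therefore, for some signs $\epsilon_i = \pm 1$,
\[ \# \{ g \in G : g^2 = 1 \}
= 16 + 4(\epsilon_1 + \dots + \epsilon_7) \equiv 4 \pmod 8 . \]
But $(gz)^2 = g^2$ for all $z \in \Omega$. So the solutions of $g^2 = 1$
form a union of cosets of $\Omega$, and their number is divisible by $8$.
This contradiction shows that $\rdim(G) \le 10$.

To attain the bound, let $Q_8$ be the quaternion group. Its commutator
subgroup has order $2$, with quotient isomorphic to $(\bF_4, +)$. The
group $H_{2,2}(Q_8)$ has order $128$, and by Proposition~\ref{p.lower}(c)
its representation dimension is at least $2 \cdot 4 + 2 = 10$. This
completes the proof of Theorem~\ref{main}. \qed

\begin{rmk} \label{rem.camina}
The reduction in Lemma~\ref{l.key}(a) follows \cite[\S 3]{ckr};
A.~Moret\'o \cite[\S 2]{moreto} uses the same argument to characterize
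equality in \eqref{e.bound}. Its conclusion implies that $(G, \Omega)$ is a
\emph{Camina pair}, and the centralizer estimate in part (b) is a standard
property of such pairs; see \cite{lewis}. The nonexistence of the relevant
pair of order $128$ could also be deduced by combining M.~Lewis's
\cite[Theorem 5]{lewis} with B.~Beisiegel's bound for semi-extraspecial
groups \cite[Satz 1]{beisiegel}. The count above needs neither result. It
is a group-theoretic version of the parity argument by which K.~Nyberg
\cite{nyberg} showed that a perfect nonlinear map
$\bF_2^{2m} \to \bF_2^{s}$ must have $s \le m$. The role of that map is
played here by the squaring map $G/\Omega \to \Omega$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bms}
M.~Bardestani, K.~Mallahi-Karai and H.~Salmasian,
\emph{Minimal dimension of faithful representations for $p$-groups},
J. Group Theory \textbf{19} (2016), 589--608.

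\bibitem{beisiegel}
B.~Beisiegel, \emph{Semi-extraspezielle $p$-Gruppen},
Math. Z. \textbf{156} (1977), 247--254.

\bibitem{ckr}
S.~Cernele, M.~Kamgarpour and Z.~Reichstein,
\emph{Maximal representation dimension of finite $p$-groups},
J. Group Theory \textbf{14} (2011), 637--647; arXiv:0911.0637.

\bibitem{isaacs}
I.~M.~Isaacs, \emph{Character theory of finite groups},
Academic Press, New York, 1976.

\bibitem{jno}
R.~James, M.~F.~Newman and E.~A.~O'Brien,
\emph{The groups of order $128$}, J. Algebra \textbf{129} (1990), 136--158.

\bibitem{km}
N.~Karpenko and A.~Merkurjev,
\emph{Essential dimension of finite $p$-groups},
Invent. Math. \textbf{172} (2008), 491--508.

\bibitem{lewis}
M.~L.~Lewis, \emph{$p$-Group Camina pairs}, arXiv:1201.3875 (2012).

\bibitem{mr}
A.~Meyer and Z.~Reichstein,
\emph{Some consequences of the Karpenko--Merkurjev theorem},
Doc. Math., Extra volume for A.~A.~Suslin's sixtieth birthday (2010),
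445--457.

\bibitem{moreto}
A.~Moret\'o, \emph{On the minimal dimension of a faithful linear
representation of a finite group},
Algebra Number Theory \textbf{20} (2026), no.~2; arXiv:2102.01463.

\bibitem{nyberg}
K.~Nyberg, \emph{Perfect nonlinear S-boxes},
Advances in Cryptology (EUROCRYPT '91),
Lecture Notes in Comput. Sci. \textbf{547}, Springer, 1991, 378--386.

\end{thebibliography}

\end{document}
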